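# Optimal Rates for Perpetual Online Fairness

Claude

*Autonomous unpublished manuscript*

## Abstract

Goods arrive one at a time, each must be given at once to one of $n$ agents, and an adaptive adversary chooses their values. Kahana, Segal-Halevi and Hazon showed that proportionality and envy-freeness can each be maintained after every round $t$ with slack $O(\log n+\sqrt{t\log n/n})$, and that slack $\Omega(\sqrt{t/n})$ is necessary. We close this gap for both notions, and the two answers differ.

For proportionality, we give a deterministic fully online rule that is always proportional up to $O(1+\sqrt{t/n})$ goods. The guarantee holds in the classical sense, needs no bound on the values, and extends to public decisions.

For envy, with values in $[0,1]$ and $t\ge n(\log n)^{1+\delta}$ for a fixed $\delta>0$, we prove that the optimal guarantee is
$$\Theta\!\left(\frac{1}{\log\log n}\sqrt{\frac{t\log n}{n}}\right).$$
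Thus neither of the previously known bounds on envy is tight.

## 1 Introduction

A system that distributes resources for an indefinite period cannot postpone fairness to a final round. It also cannot stay exactly fair: against an adaptive adversary, some unfairness must accumulate. The rate of accumulation is known as a function of time. We determine how it depends on the number of agents.

### 1.1 Motivating application: allocating items among many agents

Consider a food bank that serves $n$ charities, each of which values every donation at most $1$. Suppose donations go to uniformly random charities. After $t$ rounds a bundle deviates from its expected value by about $\sqrt{t/n}$, and the least lucky charity loses a further factor $\sqrt{\log n}$. The deterministic rules of Benadè et al. [2018] and Kahana et al. [2026] are analyzed by comparison with this lottery, so their bounds contain the same factor.

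A rule can do better in two ways. It can favor agents who are about to exceed their slack, and this is enough for proportionality. It can also favor an agent when her value is high relative to her own recent values. The adversary needs fluctuating values, because round robin handles constant ones, and this second kind of preference turns fluctuations into a gain for the agent. However, other agents may envy that gain. The factor $\log\log n$ measures how far the idea can be pushed.

### 1.2 Contributions

**Proportionality (Section 4).** We maintain classical $\mathrm{PROP}c_t$ with $c_t\le56\sqrt{1+3t/n}$, for items and for public decisions (Theorem 4.1). This removes both logarithmic terms from the guarantee of Kahana et al. and strengthens its fairness notion. It matches their lower bound for every $t\ge n$.

**Envy (Section 5).** For values in $[0,1]$, we improve the bound $O(\sqrt{t\log n/n})$ by a factor of order $\log\log n$ (Theorem 5.1). The rule is deterministic and does not know the horizon.

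**A matching negative result (Section 6).** No rule improves on this by more than a constant factor, even with randomization and a known horizon (Theorem 6.1). Hence envy is harder to control than proportionality, by a factor that tends to infinity with $n$.

**Our techniques (informal).** The proportionality rule compares a barrier potential with a non-uniform lottery. The envy rule combines moving averages at about $\log\log n$ time scales into a fractional allocation, and rounds it online. The lower bound builds a martingale of weights on pairs of agents, under which every choice of recipient increases the expected weighted envy.

## 2 Related Work

### 2.1 Additive guarantees against adaptive adversaries

Benadè et al. [2018] obtain envy $O(\sqrt{T\log n/n})$ at a known horizon $T\ge n\log n$, and a lower bound $\Omega((T/n)^{r/2})$ for each $r<1$. The closest work to ours is Kahana et al. [2026]. They treat any family of locally balanced deficits, remove the need for a horizon or a value scale, and prove the lower bound $\Omega(\sqrt{T/n})$. Neoh and Teh [2026] combine envy $O(\sqrt{T\log n/n})$ with a constant approximation of PROP1, when the horizon and the maximum values are known. We know of no earlier improvement in the dependence on $n$ on either side.

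### 2.2 Multiplicative guarantees and weaker adversaries

Du and Sun [2026] maintain an $\Omega(1/\log(nt))$ approximation of PROP1. Against an oblivious adversary, Halpern et al. [2025] obtain envy $\Theta(\sqrt{\log T})$ for fixed $n$, and Cohen et al. [2026] approximate $\mathrm{PROP}k$ for doubly logarithmic $k$. These results relax the share or the adversary, and are incomparable with ours.

### 2.3 Online balancing and borrowed tools

The general bound of Kahana et al. covers two-action vector balancing, where a factor $\sqrt{\log m}$ for $m$ coordinates is necessary [Spencer 1994]. An improvement must therefore use the structure of fair division.

Several of our tools have precedents.

- Reciprocal potentials appear in Batson et al. [2012] and, for approximate PROP1, in Du and Sun [2026] and Neoh and Teh [2026].
- Our rounding uses an exponential potential, as Benadè et al. do, with the variance correction of Freedman [1975].
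- The fractional rule imitates the gradient of a convex function, as in truthful mechanism design [Rochet 1987]. Its analysis uses the dyadic telescoping familiar from Young integration [Young 1936].
- The martingale of weights is in the spirit of Aumann and Maschler [1995]. Du and Sun also prove an impossibility by examining continuations of a fixed deterministic rule.
- Moving a vector with little loss through many nearly aligned projections is the classical Zeno device [Aharonov and Vardi 1980].

### 2.4 Comparison summary

| Requirement | Previous lower bound | Previous upper bound | This paper |
|---|---|---|---|
| Proportionality, $t\ge n$ | $\sqrt{t/n}$ | $\log n+\sqrt{t\log n/n}$, scale-based | $\Theta(\sqrt{t/n})$, classical |
| Envy, values in $[0,1]$, $t\ge n(\log n)^{1+\delta}$ | $\sqrt{t/n}$ | $\sqrt{t\log n/n}$ | $\Theta\big(\sqrt{t\log n/n}\,/\log\log n\big)$ |

## 3 Model

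There are $n\ge2$ agents. We write $[z]_+=\max\{z,0\}$. Auxiliary parameters are local to the section that defines them.

**Item allocation.** In round $t$ an item arrives with values $v_i^t\ge0$, and the rule irrevocably picks a recipient $w_t$. Valuations are additive. The signed envy of $i$ toward $k$ is
$$\mathrm{Envy}^t_{ik}=\sum_{r\le t}v_i^r\big(\mathbf 1\{w_r=k\}-\mathbf 1\{w_r=i\}\big),$$
and $\mathrm{Envy}^t=\max_{i,k}\mathrm{Envy}^t_{ik}$.

**Public decisions.** In round $t$ the rule picks an outcome $o^t$ from a finite set, and agent $i$ gains $v_i^t(o^t)\ge0$. Her *stake* is $M_i^t=\max_o v_i^t(o)$. Item allocation is the special case in which outcomes are recipients.

A rule is *fully online* if it uses only current and past inputs. An *adaptive adversary* chooses each input after seeing all earlier decisions.

**Definition 3.1 (Classical $\mathrm{PROP}c$; cf. Conitzer et al. [2017]).** The outcome at time $t$ is $\mathrm{PROP}c$ if every agent $i$ has a set $S\subseteq[t]$ with $|S|\le c$ and
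$$\sum_{r\in S}M_i^r+\sum_{r\in[t]\setminus S}v_i^r(o^r)\ \ge\ \frac1n\sum_{r\le t}M_i^r .$$

This implies the scale-based notion $\mathrm{PROP}_{\times c}$ of Kahana et al., which allows a shortfall of $c$ times the largest missed item or, for public decisions, the largest stake.

## 4 An Optimal Rule for Proportionality

**Theorem 4.1 (Perpetual classical proportionality).** For public decisions with arbitrary nonnegative values, a deterministic fully online rule is $\mathrm{PROP}c_t$ at every time $t$, with $c_t\le56\sqrt{1+3t/n}$.

Kahana et al. [2026, Section 6] prove that for every $T\ge n$, an adaptive adversary with item values in $[0,1]$ can leave some agent $\Omega(\sqrt{T/n})$ below her proportional share. Theorem 4.1 is therefore optimal up to a constant factor.

**Roadmap.** In each round the rule selects an agent $w_t$ and implements her favorite outcome. We first bound normalized deficits, and then choose a normalization that yields classical $\mathrm{PROP}c$.

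### 4.1 The barrier rule

Start from $z^0=0$. In round $t$ a vector $x^t\in[0,1]^n$ is revealed, and
$$z_i^t=\Big[z_i^{t-1}+x_i^t\big(\tfrac1n-\mathbf 1\{w_t=i\}\big)\Big]_+ .\tag{1}$$
Fix $T\ge n$. Let $B=14\sqrt{T/n}$, and for $z<B$ define
$$\phi(z)=\frac1{B-z},\qquad f(z)=\phi(z)-\frac z{B^2}.$$
The *barrier rule* chooses $w_t$ to minimize $\Phi^t=\sum_if(z_i^t)$.

**Lemma 4.2 (Deficit bound).** For $t\le T$, the barrier rule is well defined and $z_i^t<B$ for all $i$.

*Proof.* The function $f$ is convex with minimum at $0$, so $f([z]_+)\le f(z)$. Also $f\ge\frac34\phi$, because $z(B-z)\le B^2/4$. We prove by induction that all deficits are below $B$ and that $\Phi^t\le\frac nB(1+\frac tT)$. This holds at $t=0$. Consider a round with old deficits $z_i$ and input $x$.

**Step 1 (no choice reaches the barrier).** We have $\sum_i\phi(z_i)\le8n/(3B)$. Hence $1/n\le\frac8{3B}(B-z_i)\le\frac4{21}(B-z_i)$. So $u_i:=z_i+x_i/n<B$, and $y_i:=\phi(u_i)\le\frac{21}{17}\phi(z_i)$. The mean $\bar y$ of the $y_i$ satisfies $\bar y\le3.3/B<1/4$.

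**Step 2 (a biased lottery).** Select agent $i$ with probability $p_i=\frac{1+2y_i}{n(1+2\bar y)}$. We may ignore the truncation in (1), since it can only lower $f$. We have
$$\phi(u_i)-\phi(z_i)\le\frac{x_iy_i^2}n,\qquad \phi(u_i)-\phi(u_i-x_i)=\frac{x_iy_i^2}{1+x_iy_i}\ge\frac{x_iy_i^2}{1+y_i}.$$
The expected change in $\phi(z_i)$ is therefore at most
$$\frac{x_iy_i^2}{n}\cdot\frac{2\bar y-y_i(1-2\bar y)}{(1+y_i)(1+2\bar y)}\ \le\ \frac{y_i^2\,[2\bar y-y_i/2]_+}{n}\ \le\ \frac{5\bar y^3}{n}.$$
The expected change in $-z_i/B^2$ is $x_i(p_i-1/n)/B^2\le2y_i/(nB^2)$.

**Step 3 (summation).** The expected increase of the potential is at most
$$5\bar y^3+\frac{2\bar y}{B^2}\le\frac{196}{B^3}=\frac n{BT}.$$
The minimizing choice does at least as well. ∎

### 4.2 From deficits to classical proportionality

Let $c=\lceil2B\rceil$. Let $\tau_i^t$ be the $(c+1)$-th largest of $M_i^1,\dots,M_i^t$, or $0$ if $t\le c$. Give the barrier rule the input $x_i^t=\min\{M_i^t/\tau_i^t,1\}$, with $x_i^t=0$ when $\tau_i^t=0$.

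**Lemma 4.3 (Normalization by an order statistic).** The resulting outcome is $\mathrm{PROP}c$ at every time $t\le T$.

*Proof.* Fix an agent $i$ and omit her index. For a set $A$ of rounds, let $\mathrm{top}(A)$ be the sum of her $c$ largest stakes in $A$, padding with zeros. Let $e^r=\mathrm{top}([r])-\mathrm{top}([r-1])$. Then $e^r=[M^r-m]_+$, where $m$ is the $c$-th largest earlier stake. If $M^r>m$ then $\tau^r=m$, and otherwise $\tau^r\ge M^r$. In both cases
$$M^r=\tau^rx^r+e^r .$$

By (1) and Lemma 4.2, $\sum_{r=s}^tx^r(\frac1n-\mathbf 1\{w_r=i\})\le B$ for every $s\le t$. Multiply by $\tau^s-\tau^{s-1}\ge0$ and sum over $s$:
$$\sum_{r\le t}\tau^rx^r\big(\tfrac1n-\mathbf 1\{w_r=i\}\big)\le B\tau^t\le\tfrac12\mathrm{top}([t]).$$
Let $A$ be the set of rounds up to $t$ in which she was not selected. Since $\sum_re^r=\mathrm{top}([t])$ and $n\ge2$,
$$\frac1n\sum_{r\le t}M^r\ \le\ \sum_{r\notin A}\tau^rx^r+\mathrm{top}([t])\ =\ \sum_{r\notin A}M^r+\sum_{r\in A}e^r .$$
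Deleting earlier rounds can only lower $m$. So for $r\in A$ we have $e^r\le\mathrm{top}(A\cap[r])-\mathrm{top}(A\cap[r-1])$, and the last sum is at most $\mathrm{top}(A)$. Take $S$ to be the rounds that make up $\mathrm{top}(A)$. ∎

*Proof of Theorem 4.1.* Restart the rule in epochs $k=0,1,\dots$ of length $4^kn$. Every prefix of epoch $k$, taken alone, is $\mathrm{PROP}(28\cdot2^k)$. Taking the union of the sets $S$, the whole history during epoch $k$ is $\mathrm{PROP}(56\cdot2^k)$. At such a time $t\ge n(4^k-1)/3$, so $2^k\le\sqrt{1+3t/n}$. ∎

## 5 An Optimal Rule for Envy

In Sections 5 and 6, item values lie in $[0,1]$. We fix $\delta\in(0,1]$ and assume that $n$ is sufficiently large in terms of $\delta$. For bounded $n$, the bounds of Kahana et al. already match.

**Theorem 5.1 (Perpetual envy bound).** A deterministic fully online rule guarantees, at every time $t\ge n(\ln n)^{1+\delta}$,
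$$\mathrm{Envy}^t=O\!\left(\frac1{\delta\ln\ln n}\sqrt{\frac{t\ln n}{n}}\right).$$

**Roadmap.** We build a fractional allocation in which $i$ prefers her share to that of $k$ by a margin, unless her values are close to a slowly varying multiple of $k$'s values. The rounding nearly cancels its own error on all such multiples. The margin pays for the remaining error.

### 5.1 The fractional rule

Let $J$ be a large integer, and put
$$\epsilon=J^{-3},\qquad j_0=\lceil5\log_2J\rceil,\qquad\gamma_j=j^2/J.$$
A *profile* is a measurable function $x:\mathbb R\to[\epsilon,1]$ that equals $\epsilon$ outside $[0,1]$. Define its moving averages and its *bonus* by
$$K_\ell x(s)=\int_0^\infty\frac{e^{-r/\ell}}\ell\,x(s-r)\,dr,\qquad \mu[x]=\sum_{j=j_0}^J\gamma_j\ln\frac{x}{K_{2^{-j}}x}.$$
The bonus at time $s$ depends only on values up to time $s$, and $|\mu[x]|\le J^2\ln(1/\epsilon)$.

**Lemma 5.2 (Envy of the bonus).** There is an absolute constant $C$ such that the following holds for all large $J$. For all profiles $x,y$, with $q=K_{2^{-J}}x/K_{2^{-J}}y$,
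$$\int_0^1x\,\big(\mu[y]-\mu[x]\big)\ \le\ C-\frac{J^2}{32}\int_0^1\big(x-\min\{qy,1\}\big)^2 .$$

*Proof sketch.* Each scale contributes a signed area minus a relative entropy. The area is controlled by the variation of the profiles at nearby scales, whereas the entropy collects variation from all finer scales. With the weights $\gamma_j$, half of the total entropy absorbs all the areas, up to a constant. The full proof is in Appendix A.

### 5.2 The rounding rule

Fix a horizon $T$. Put $L=\ln n$ and $R=T/n$, and assume $R\ge L^{1+\delta}$. Set
$$J=\Big\lfloor\tfrac\delta4\log_2L\Big\rfloor,\qquad\kappa=\frac1J\sqrt{\frac LR},\qquad\lambda=\frac{\kappa J^2}{1200},\qquad\omega=\frac{L^\delta}{10^4R}.$$
For large $n$, each of $\kappa J^2\ln(1/\epsilon)$, $\lambda$ and $\omega$ is at most $1/8$.

Round $v_k^t$ up to a positive multiple $x_k^t$ of $\epsilon$. Let $x_k$ be the profile that equals $x_k^t$ on the slot $(\frac{t-1}T,\frac tT]$. Let $\mu_k^t$ be the mean of $\mu[x_k]$ over this slot.

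The *period* of round $t$ is $h_t=\lfloor4^J(t-1)/T\rfloor$, and its *class for agent $k$* is $(h_t,x_k^t)$. There are at most $4^JJ^3$ classes. Agent $k$ keeps a vector $d_k$ with one counter per class, initially zero.

In round $t$, let $\nu_k$ be $-\omega$ times her counter for the current class. Choose the number $o$ so that $\sum_k(o+\kappa\mu_k^t+\nu_k)=n$. Once the recipient is chosen, that counter increases by the *rounding error*
$$\xi_k^t=\mathbf 1\{w_t=k\}-\frac{o+\kappa\mu_k^t}n .$$

Let $q_{ik}=K_{2^{-J}}x_i/K_{2^{-J}}x_k$. Define *residuals* in $[-1,1]$ by
$$r_{ik}^t=v_i^t-\min\{q_{ik}(h_t4^{-J})\,x_k^t,\,1\}\quad(i\ne k),\qquad r_{kk}^t=x_k^t-v_k^t,\qquad r_{0k}^t=0,$$
where $0$ is a dummy index. The rule chooses $w_t$ to minimize
$$\Phi^t=\sum_{i=0}^n\sum_{k=1}^ne^{Z_{ik}^t},\qquad Z_{ik}^t=\sum_{s\le t}\Big(\lambda r_{ik}^s\xi_k^s-\frac{18\lambda^2(r_{ik}^s)^2}n\Big)+\frac\omega{36}\|d_k^t\|_2^2 .$$
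All these quantities are available in round $t$.

**Lemma 5.3 (Potential bound).** For all $t\le T$, we have $\Phi^t\le n(n+1)e^{\omega t/n}\le n^3$.

*Proof.* The second inequality holds because $\omega R\le10^{-4}L$. We prove the first by induction on $t$.

If it holds before round $t$, then $Z_{0k}\le3L$, so $\|d_k\|_2^2\le108L/\omega$. Hence $|\nu_k|\le\sqrt{108L\omega}\le1/8$ and $o\in[\frac34,\frac54]$. The numbers $p_k=(o+\kappa\mu_k^t+\nu_k)/n$ therefore lie in $[\frac1{2n},\frac3{2n}]$, and they sum to $1$. If the recipient is drawn from $p$, then
$$|\xi_k^t|\le1,\qquad\mathbb E\,\xi_k^t=\nu_k/n,\qquad\mathbb E(\xi_k^t)^2\le3/n .$$
Fix $(i,k)$ and omit the indices. The increment of $Z$ is $X-18\lambda^2r^2/n$, where
$$X=(\lambda r-\nu/18)\,\xi+\omega\xi^2/36 .$$
We have $|X|\le1$, and
$$n\,\mathbb EX\le\lambda r\nu-\frac{\nu^2}{18}+\frac\omega{12},\qquad n\,\mathbb EX^2\le9\lambda^2r^2+\frac{\nu^2}{36}+\frac{\omega^2}{144}.$$
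Since $\lambda r\nu\le9\lambda^2r^2+\nu^2/36$,
$$\mathbb Ee^X\le1+\mathbb EX+\mathbb EX^2\le e^{(18\lambda^2r^2+\omega)/n}.$$
Thus $\mathbb E\Phi^t\le e^{\omega/n}\Phi^{t-1}$, and the minimizing recipient does at least as well. ∎

### 5.3 From the potential to envy

*Proof of Theorem 5.1.* **Step 1 (known horizon).** Lemma 5.3 gives, for all $i,k$,
$$\sum_tr_{ik}^t\xi_k^t\le\frac{3L}\lambda+\frac{18\lambda}n\sum_t(r_{ik}^t)^2,\qquad\|d_k^T\|_1\le2^JJ^{3/2}\sqrt{\frac{108L}\omega}=O\Big(\frac{\sqrt{RL}}J\Big).\tag{2}$$
The last estimate uses $L^{\delta/2}\ge4^J$.

Fix $i\ne k$ and let $\Delta=\int_0^1(x_i-\min\{q_{ik}x_k,1\})^2$. The offsets $o$ cancel, so
$$\mathrm{Envy}_{ik}^T=\sum_tv_i^t\xi_k^t-\sum_tv_i^t\xi_i^t+\frac\kappa n\sum_tv_i^t(\mu_k^t-\mu_i^t).\tag{3}$$

The function $\ln q_{ik}$ is $(2^{J+1}/\epsilon)$-Lipschitz, and slot $t$ lies within distance $2\cdot4^{-J}$ of $h_t4^{-J}$. So on that slot $\ln q_{ik}$ differs from $\ln q_{ik}(h_t4^{-J})$ by at most $2^{2-J}/\epsilon\le\epsilon$. Hence $r_{ik}^t$ is within $2\epsilon$ of $x_i-\min\{q_{ik}x_k,1\}$ throughout the slot, and
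$$\frac1T\sum_t(r_{ik}^t)^2\le2\Delta+8\epsilon^2.$$

The number $v_i^t-r_{ik}^t\in[0,1]$ depends on $t$ only through its class for $k$. Likewise, $v_i^t+r_{ii}^t=x_i^t$ depends only on the class for $i$. By (2), the first two terms of (3) total at most
$$\|d_k^T\|_1+\|d_i^T\|_1+\frac{6L}\lambda+18\lambda R\,(2\Delta+9\epsilon^2).$$

In the third term, replacing $v_i^t$ by $x_i^t$ costs at most $2\kappa R\,\epsilon J^2\ln(1/\epsilon)\le\kappa R$. By Lemma 5.2, that term is at most $\kappa R\,(C+1-J^2\Delta/32)$.

Since $36\lambda\le\kappa J^2/32$, the terms containing $\Delta$ have a nonpositive sum. Each other term is $O(\sqrt{RL}/J)$. Hence $\mathrm{Envy}^T=O(\sqrt{RL}/J)$.

**Step 2 (all prefixes, unknown horizon).** The same bound holds at each $t\le T$, since a prefix can be completed with zero-valued items without changing envy. Now restart the rule in epochs of length $4^k\lceil nL^{1+\delta}\rceil$, for $k=0,1,\dots$. Signed envy adds across epochs, and the bounds form a geometric series. At a time $t\ge nL^{1+\delta}$, the current epoch has length at most $4t$. The theorem follows. ∎

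## 6 The Limits of Controlling Envy

**Theorem 6.1 (Lower bound).** Let $T\ge n(\ln n)^{1+\delta}$. Against every online rule, even a randomized rule that knows $T$, an adaptive adversary can force
$$\mathrm{Envy}^T=\Omega\!\left(\frac1{\ln\ln n}\sqrt{\frac{T\ln n}n}\right).$$

It suffices to treat deterministic rules. Indeed, the game has finitely many rounds and the rule has finitely many moves in each. By backward induction, some deterministic rule attains the value of the game, and the adversary can come arbitrarily close to that value on every play.

**Proof idea.** For a nonnegative matrix $W$, write $\langle W,\mathrm{Envy}\rangle=\sum_{i,k}W_{ik}\mathrm{Envy}_{ik}$. Giving an item with value vector $x$ to agent $k$ changes this sum by
$$F_k(W,x)=\sum_iW_{ik}x_i-x_k\sum_iW_{ki}.$$
Note that $\sum_kF_k(W,x)=0$. We offer an item for which all $F_k$ nearly vanish. We then make a mean-zero change to $W$ that is correlated with the change in envy, which gives a gain in expectation. We sustain this for $\Theta(\ln n)$ phases by arranging the agents in $\Theta((\ln\ln n)^2)$ layers, with similar values in neighboring layers.

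### 6.1 A reference process

Let $J$ be the largest integer with $8^{J2^J}\le\sqrt n$, and put $P=J2^J$. Then $P=\Theta(\ln n)$ and $J=\Theta(\ln\ln n)$. Let $\theta=2\pi/(2J+1)$.

We define random vectors $\varphi^0,\dots,\varphi^{J^2}$, each with $2^J$ coordinates in $\mathbb Z_{2J+1}$. All coordinates of $\varphi^0$ equal one uniform element.

For $e=0,\dots,J-1$, suppose that $\varphi^{eJ}$ is constant on each of the $2^e$ dyadic intervals of coordinates, with independent uniform values. For each interval, draw an independent uniform $v\in\{-J,\dots,J\}$. For $r\in[J]$, obtain $\varphi^{eJ+r}$ from $\varphi^{eJ}$ by adding $\operatorname{sgn}(v)\min\{r,|v|\}$ on the *first* half of that interval. At $r=J$ the two halves are independent and uniform, so the construction continues. In particular, $\varphi^{J^2}$ has independent uniform coordinates.

For each $s\in[2^J]$, continue with a walk $\psi_{s,0}=\varphi_s^{J^2}$, $\psi_{s,u}=\psi_{s,u-1}+\zeta_{s,u}$. Here the $\zeta_{s,u}$ are independent uniform signs.

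There are $\Lambda=2J^2+1$ *layers*. Layers $0,\dots,J^2$ are *lower*, and layers $J^2+h$ with $h\in[J^2]$ are *upper*. Time is divided into blocks $s=1,\dots,2^J$, each with phases $r=0,\dots,J-1$. Each layer $j$ has a *label* $\pi^j$, which is a growing list, and a nominal value $X^j$ in each phase.

- A lower layer $j$ appends $\varphi_s^j$ to its label at the start of block $s$. During that block,
$$X^j=\tfrac12+\tfrac14\alpha_s^j\cos(\theta\varphi_s^j),\qquad\alpha_s^j=\prod_{i=1}^j\mathbb E\cos\big(\theta(\varphi_s^i-\varphi_s^{i-1})\big).$$
- An upper layer $j=J^2+h$ appends $\psi_{s,h+J}$ at the start of block $s$. In phase $r$, put $u=h+J-r$. The layer's *pending sign* is $\zeta^j=\zeta_{s,u}$, which it appends when the phase ends. During the phase its label determines $\psi_{s,u}$, and
$$X^j=\tfrac12+\tfrac14\alpha_s^{J^2}(\cos\theta)^u\cos(\theta\psi_{s,u}).$$

Each $X^j$ is a function of $\pi^j$, lies in $[\frac14,\frac34]$, and has mean $\frac12$. The value $X^0$ is the same in all phases.

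**Lemma 6.2 (Neighboring layers).** There is $g=\Theta(1/J)$ such that the following hold in every phase.

(a) For a lower layer $j\ge1$, we have $\mathbb E[X^{j-1}\mid\pi^j]=X^j$.

(b) For an upper layer $j$, the sign $\zeta^j$ is independent of $(\pi^j,\pi^{j+1},\zeta^{j+1})$. For the last layer, omit the last two entries.

(c) For an upper layer $j$, we have $\mathbb E[X^{j-1}\mid\pi^j,\zeta^j]=X^j+\zeta^jg^j$. Here $g^j$ is a function of $\pi^j$, and $\Pr[|g^j|\ge g]\ge3/5$.

*Proof.* (a) The step $\varphi_s^j-\varphi_s^{j-1}$ is symmetric and lies in $\{0,\pm1\}$. If $s$ is in the second half of its interval, the step is zero. Otherwise it is a function of that interval's $v$. In this case $\pi^j$ consists of coordinates from earlier intervals and copies of $\varphi_s^j$, and $\varphi_s^j$ is uniform given $v$ and the earlier intervals. So the step is independent of $\pi^j$, and the addition formula for the cosine gives (a).

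(b) The listed variables are functions of earlier blocks, of $\psi_{s,u}$, and of the signs $\zeta_{s,u'}$ with $u'>u$. The position $\psi_{s,u}$ is uniform given all signs and all earlier blocks. Hence $\zeta_{s,u}$ is independent of these variables.

(c) The conditional expectation equals
$$\tfrac12+\tfrac14\alpha_s^{J^2}(\cos\theta)^{u-1}\cos(\theta\psi_{s,u-1}).$$
For $h\ge2$ this is the definition of $X^{j-1}$. For $h=1$ it follows by averaging over $\zeta_{s,1},\dots,\zeta_{s,u-1}$, which are independent of $(\pi^j,\zeta^j)$. Substituting $\psi_{s,u-1}=\psi_{s,u}-\zeta^j$ gives the identity, with
$$g^j=\tfrac14\alpha_s^{J^2}(\cos\theta)^{u-1}\sin\theta\,\sin(\theta\psi_{s,u}).$$
Now $\alpha_s^{J^2}(\cos\theta)^{u-1}\ge(\cos\theta)^{3J^2}=\Omega(1)$ and $\sin\theta=\Theta(1/J)$. Finally, $|\sin(\theta\psi_{s,u})|\ge\frac12$ with probability $\frac23-o(1)$. ∎

### 6.2 Agents and weights

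All label probabilities are multiples of $1/N_0$, where $N_0=((2J+1)2^J)^{2^J}\le8^P\le\sqrt n$. Let $N$ be the largest multiple of $N_0$ with $\Lambda N<n$, so that $\Lambda N=(1-o(1))n$. Put $N$ agents in each layer. The remaining $n_0\ge1$ agents form the *root*.

Each agent $k$ in layer $j$ carries a label $\pi_k$, and exactly $N\Pr[\pi^j=\pi]$ agents carry each label $\pi$. Write $X_k$ and $g_k$ for the values of $X^j$ and $g^j$ at $\pi_k$. Agent $k$ also has a *bias* $b_k\in[-1,1]$. In lower layers we set $b_k=g_k=0$ and $\zeta^j=0$. Labels evolve as follows.

- At the start of a block, each set of agents in a layer with a common label is split uniformly at random into the required sizes. The layers are split independently.
- At the start of a phase, all biases are zero. Within each upper layer, agents with equal labels are paired. This is possible because each label has two equally likely extensions. Partners will always have opposite biases.
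- At the end of a phase, each pair $k,k'$ draws a sign with mean $b_k$. Agent $k$ appends it, agent $k'$ appends its negative, and both biases return to zero.

For $i$ in layer $j-1$ and $k$ in layer $j$, define
$$W_{ik}=\frac{\mathbb E\big[(1+b_k\zeta^j)\,\mathbf 1\{\pi^{j-1}=\pi_i\}\ \big|\ \pi^j=\pi_k\big]}{N^2\,\Pr[\pi^{j-1}=\pi_i]}.\tag{4}$$
The probabilities in (4) refer to the reference process, with $\pi_i,\pi_k,b_k$ held fixed. Set $W_{ik}=2X_k/(Nn_0)$ from the root to layer $0$, and $W_{ik}=1/(Nn_0)$ from the last layer to the root. All other weights are zero.

Biases cancel among agents with a common label. It follows that each agent in a layer has total outgoing weight $1/N$, and each root agent has $1/n_0$. Hence $\sum_{i,k}W_{ik}=\Lambda+1$. Agents in layers $j\ge1$ also have total incoming weight $1/N$.

**Lemma 6.3 (Label updates preserve the mean).** After the initial assignment of labels, each label update leaves the conditional expectation of $W$ unchanged.

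*Proof.* Weights involving the root never change. With zero biases, (4) reads
$$W_{ik}=\frac{\Pr[\pi^{j-1}=\pi_i,\ \pi^j=\pi_k]}{N^2\Pr[\pi^{j-1}=\pi_i]\Pr[\pi^j=\pi_k]}.\tag{5}$$
At the start of a block, the labels of $i$ and $k$ are extended independently, each according to its conditional law. Averaging (5) over the extensions returns its previous value.

At the end of a phase, first replace $b_k$ by the sign that $k$ appends. This preserves the mean, because (4) is affine in $b_k$. The result is (5) with $k$'s label extended. If $i$ is in an upper layer, extending her label too halves both the numerator and the denominator, by Lemma 6.2(b). ∎

Define the *neutral item* $\bar x$ by $\bar x_k=X_k+b_kg_k$ in the layers and $\bar x_k=\frac12$ in the root. By Lemma 6.2(c), $\bar x\in[\frac14,\frac34]^n$.

**Lemma 6.4 (Prescribing the cost of each recipient).** Let $a\in[-\beta,\beta]^n$ have sum zero and be constant on the root. Then there is $x$ with $F_k(W,x)=a_k$ for all $k$ and $\|x-\bar x\|_\infty\le\Lambda N\beta$.

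*Proof.* For $k$ in layer $j\ge1$, cancellation of biases and Lemma 6.2 give
$$\sum_iW_{ik}\bar x_i=\frac1N\,\mathbb E\big[(1+b_k\zeta^j)X^{j-1}\mid\pi^j=\pi_k\big]=\frac{X_k+b_kg_k}N.\tag{6}$$
So $F_k(W,\bar x)=0$. The same holds in layer $0$, where the inflow is $X_k/N$, and in the root, where it is $1/(2n_0)$.

Let $x=\bar x+e$, where $e=0$ on the root and, layer by layer, $e_k=N(\sum_iW_{ik}e_i-a_k)$. Then $F_k(W,x)=a_k$ outside the root, and $|e_k|\le(j+1)N\beta$ in layer $j$. Both $F$ and $a$ are constant on the root and have sum zero. So they agree on the root too. ∎

### 6.3 The lower bound

*Proof of Theorem 6.1.* Fix a deterministic rule, and set
$$Q=\lfloor T/P\rfloor,\qquad m=\big\lceil4\sqrt{Q/n}\,\big\rceil,\qquad\beta=\frac g{2mN}.$$
Since $Q/n=\Omega((\ln n)^\delta)$, we have $m\ge\Lambda$ for large $n$. Hence $\Lambda N\beta\le g/2$.

**Step 1 (a random input).** Each of the $P$ phases consists of $Q$ *trials*. Call an agent *live* if she is in an upper layer, $|g_k|\ge g$, and $|b_k|<1$. Let $\eta$ be the fraction of all agents who are live.

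In a trial, apply Lemma 6.4 with $a_k=\beta(\eta-\mathbf 1\{k\text{ is live}\})$. This gives an item $x\in[0,1]^n$. Compute the agent $k$ who would receive $x$ if it were the next item, and toss a fair coin.

- On heads, append $x$ to the input. If $k$ is live, add $\operatorname{sgn}(g_k)/m$ to $b_k$.
- On tails, do not append $x$. If $k$ is live, subtract $\operatorname{sgn}(g_k)/m$ from $b_k$.

In both cases the partner's bias moves in the opposite direction. Biases are multiples of $1/m$, so they stay in $[-1,1]$. After the last phase, pad the input to length $T$ with zero-valued items.

**Step 2 (the gain in one trial).** The new weights are $W+\sigma$ on heads and $W-\sigma$ on tails, where $\sigma=0$ if $k$ is not live. Envy changes only on heads. So the expected change in $\langle W,\mathrm{Envy}\rangle$ is
$$\tfrac12F_k(W+\sigma,x)=\tfrac12\Big(a_k+\sum_i\sigma_{ik}x_i\Big).$$
Here we used that weights out of $k$ do not change.

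If $k$ is live, (6) gives $\sum_i\sigma_{ik}\bar x_i=|g_k|/(mN)$, and (4) gives $\sum_i|\sigma_{ik}|\le1/(mN)$. Since $\|x-\bar x\|_\infty\le g/2$, we get $\sum_i\sigma_{ik}x_i\ge\beta$. Whether or not $k$ is live, the expected gain is therefore at least $\beta\eta/2$.

**Step 3 (many agents remain live).** By Lemma 6.2(c), at least $\frac35J^2N\ge n/4$ agents are live when a phase starts. Each trial increases $\mathbb E\sum_kb_k^2$ by at most $2/m^2$. So throughout the phase, the expected number of agents with $|b_k|=1$ is at most $2Q/m^2\le n/8$. Thus $\mathbb E\eta\ge1/8$ in every trial.

**Step 4 (conclusion).** By Lemma 6.3, label updates do not affect $\mathbb E\langle W,\mathrm{Envy}\rangle$. At the end, this expectation is at least $PQ\beta/16$. The weights are nonnegative and sum to $\Lambda+1\le2n/N$. Hence some realized input has
$$\mathrm{Envy}^T\ \ge\ \frac{PQg}{64\,mn}\ =\ \Omega\Big(g\sqrt{PT/n}\Big).$$
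Substituting $g=\Theta(1/\ln\ln n)$ and $P=\Theta(\ln n)$ completes the proof. ∎

## 7 Conclusions and Future Work

Against an adaptive adversary, the optimal slack is $\Theta(\sqrt{t/n})$ for proportionality and $\Theta(\sqrt{t\log n/n}/\log\log n)$ for envy. Two questions remain open.

- *Unknown value scales.* Theorem 5.1 assumes values in $[0,1]$. Theorem 6.1 also applies to the stronger, pairwise-normalized notion $\mathrm{EF}_{\times c}$ of Kahana et al., and shows that their bound for it is within $O(\log\log n)$ of optimal in our range of horizons. We do not improve that upper bound.
- *Short horizons.* Round robin has envy at most $\lceil t/n\rceil$, so our formula cannot hold for $t$ much below $n\log n/(\log\log n)^2$. We do not determine the rate between this range and $n(\log n)^{1+\delta}$.

## Appendix A. Proof of Lemma 5.2

We use the parameters of Section 5.1. Integrals are over $\mathbb R$ unless stated otherwise, and $\lesssim$ hides absolute constants.

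Write $x_\ell=K_\ell x$, $y_\ell=K_\ell y$, $Y_\ell=(x_\ell,y_\ell)$ and $Y_0=(x,y)$. Each average lies in $[\epsilon,1]$, equals $\epsilon$ at negative times, and tends to $\epsilon$ exponentially. Moreover, $\int(x_\ell-\epsilon)\le1$ and $\ell x_\ell'=x-x_\ell$ almost everywhere. The same holds for $y$.

We use three convex functions of $(u,v)\in[\epsilon,1]^2$:
$$\Psi(u,v)=u\ln\frac uv-u+v,\qquad H=u\ln u,\qquad S=-\sqrt u .$$
Let $D_F(Y,Z)=F(Y)-F(Z)-\nabla F(Z)\cdot(Y-Z)$. For $Y=(u,v)$ and $Z=(\bar u,\bar v)$,
$$D_\Psi=\Psi(u,v\bar u/\bar v),\qquad D_H=\Psi(u,\bar u),\qquad D_S=\frac{(\sqrt u-\sqrt{\bar u})^2}{2\sqrt{\bar u}}.$$
We also use $(\sqrt u-\sqrt v)^2\le\Psi(u,v)\le(u-v)^2/v$, which holds for all $u,v>0$.

**Step 1 (Jensen gaps).** For $F\in\{\Psi,H,S\}$, $\ell\ge0$, $h>0$ and $Z=K_hY_\ell$, let
$$G_F(\ell,h)=\int\big(F(Y_\ell)-F(Z)\big),\qquad G_F(h)=G_F(0,h).$$
Then
$$G_F(\ell,h)=\int D_F(Y_\ell,Z)=\int\!\!\int_0^\infty\frac{e^{-r/h}}hD_F\big(Y_\ell(s-r),Z(s)\big)\,dr\,ds\ \ge0.\tag{7}$$
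The first equality holds because $\nabla F(Z)\cdot(Y_\ell-Z)=h\,(F(Z))'$ has integral zero. In the second, the linear term averages to zero over $r$, and $K_h$ preserves integrals.

Let $0<h\le\ell/2$ and $\theta=h/\ell$. The averaging operators commute and satisfy $K_\ell=\theta K_h+(1-\theta)K_hK_\ell$. Hence
$$Y_\ell=Z+\theta(Y_h-Z),\qquad Z=K_hY_\ell=K_\ell Y_h.\tag{8}$$
By convexity, $G_F(\ell,h)\le\theta\,G_F(h,\ell)$. Also $G_F(h,\ell)-G_F(\ell,h)=G_F(\ell)-G_F(h)$. Therefore
$$G_F(h,\ell)\le2\big(G_F(\ell)-G_F(h)\big),\qquad G_F(\ell,h)\le2\theta\big(G_F(\ell)-G_F(h)\big).\tag{9}$$

We need a better power of $\theta$ for $H$. For $u,z\in(0,1]$ and $e=\theta(u-z)$, we claim that
$$\Psi(z+e,z)\le18\,\theta^{3/2}D_S(u,z).$$
If $u\le4z$, the left side is at most $e^2/z\le9\theta^2(\sqrt u-\sqrt z)^2\le18\theta^2D_S(u,z)$. If $u>4z$, it equals
$$z\int_0^{e/z}\ln(1+r)\,dr\le\frac{e^{3/2}}{\sqrt z}\le\frac{\theta^{3/2}u}{\sqrt z}\le8\theta^{3/2}D_S(u,z).$$
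This proves the claim. Together with (7)–(9), it gives
$$G_H(\ell,h)\le18\,\theta^{3/2}G_S(h,\ell)\le36\,\theta^{3/2}\big(G_S(\ell)-G_S(h)\big).\tag{10}$$

For $k\ge0$, define
$$\beta_k=G_\Psi(2^{-k})-G_\Psi(2^{-k-1}),\qquad\sigma_k=G_S(2^{-k})-G_S(2^{-k-1}).$$
These are nonnegative by (9), and
$$\sum_k\beta_k\le\int\Psi(x,y)\le1+\ln\frac1\epsilon,\qquad\sum_k\sigma_k\le\int\sqrt{K_1x-\epsilon}\le3.\tag{11}$$
The last bound uses $K_1x(s)-\epsilon\le e^{-(s-1)}$ for $s\ge1$. Write $\beta_{j,d}=\sum_{|k-j|\le d}\beta_k$, and define $\sigma_{j,d}$ in the same way.

**Step 2 (one scale).** Fix $j\in[j_0,J]$. Put $\ell=2^{-j}$, $q_\ell=x_\ell/y_\ell$ and $\rho=-\ln q_\ell$. Since $\ell\rho'=y/y_\ell-x/x_\ell$,
$$x\Big(\ln\frac y{y_\ell}-\ln\frac x{x_\ell}\Big)=(q_\ell y-x)-\Psi(x,q_\ell y)=\ell x_\ell\rho'-\Psi(x,q_\ell y).$$
By (7), $\int\Psi(x,q_\ell y)=G_\Psi(\ell)$. The left side vanishes at negative times. For $s>1$, its absolute value is $\epsilon|\rho|\le|x_\ell-y_\ell|\le e^{-(s-1)/\ell}$. So, with $A_j=\ell\int x_\ell\rho'$,
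$$\int_0^1x\Big(\ln\frac y{y_\ell}-\ln\frac x{x_\ell}\Big)\le A_j-G_\Psi(\ell)+\ell.\tag{12}$$

**Step 3 (increments of the averages).** Let $\chi(r)=\min\{|r|,r^2\}$. For a lag $\tau>0$, define
$$U(\tau)=\int\Big(\sqrt{x_\ell(s)}-\sqrt{x_\ell(s-\tau)}\Big)^2ds,$$
$$V(\tau)=\int\min\{x_\ell(s),x_\ell(s-\tau)\}\;\chi\big(\rho(s)-\rho(s-\tau)\big)\,ds.$$
We claim that for every integer $d$ with $|d|\le j_0$, and for $\tau\in\{2^{-d}\ell,\,2^{1-d}\ell\}$,
$$U(\tau)\lesssim2^{-\frac32[d]_+}\sigma_{j,|d|},\qquad V(\tau)\lesssim2^{-[d]_+}\beta_{j,|d|}.\tag{13}$$

Take $h=2^{-d}\ell$ if $d\ne0$, and $h=\ell/2$ if $d=0$. Then $\tau\le4h$. Let $Z=K_hY_\ell$.

For any $q>0$ we have $\Psi(u,qv)=u(e^r-1-r)\ge u\chi(r)/3$, where $r=\ln(qv/u)$. Also $\chi(r-r')\le4\chi(r)+4\chi(r')$. So, for every $r\ge0$, the integrand of $V$ at time $s-r$ is at most a constant times
$$D_\Psi\big(Y_\ell(s-r),Z(s)\big)+D_\Psi\big(Y_\ell(s-r-\tau),Z(s)\big).$$
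Average over $r$ with density $e^{-r/h}/h$, and integrate over $s$. The shift by $\tau$ costs a factor at most $e^4$, so (7) gives $V(\tau)\lesssim G_\Psi(\ell,h)$.

Both $D_H$ and $2D_S$ are at least $(\sqrt u-\sqrt{\bar u})^2$. The same argument therefore gives $U(\tau)\lesssim G_H(\ell,h)$ and $U(\tau)\lesssim G_S(\ell,h)$.

For $d\ge0$, (13) now follows from (10) and the second inequality of (9). For $d<0$, use the first inequality of (9) with $h$ and $\ell$ interchanged.

**Step 4 (the area).** Define
$$\Theta(s,s')=\min\{x_\ell(s),x_\ell(s')\}\,\big(\rho(s')-\rho(s)\big),\qquad A(\tau)=\frac\ell\tau\int\Theta(s-\tau,s)\,ds .$$
Then
$$A(\tau)-A(2\tau)=\frac\ell{2\tau}\int\big[\Theta(s-2\tau,s-\tau)+\Theta(s-\tau,s)+\Theta(s,s-2\tau)\big]\,ds .$$
Let $u_1\le u_2\le u_3$ be the values of $x_\ell$ at the three times. The three differences of $\rho$ sum to zero. So the bracket equals $\pm(u_2-u_1)r$, where $r$ is the difference of $\rho$ between the times carrying $u_2$ and $u_3$. Considering $|r|\le1$ and $|r|>1$ separately, we get
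$$(u_2-u_1)|r|\le2(\sqrt{u_2}-\sqrt{u_1})\sqrt{u_2\chi(r)}+u_2\chi(r).$$
For $\tau=2^{-d}\ell$ with $|d|\le j_0$, the Cauchy–Schwarz inequality and (13) now give
$$|A(\tau)-A(2\tau)|\lesssim2^{-|d|/4}\sqrt{\sigma_{j,|d|}\,\beta_{j,|d|}}+\beta_{j,j_0}.$$

It remains to treat the extreme lags. We have $\int|\rho|\le1/\epsilon$, so $|A(2^{j_0+1}\ell)|\le2^{-j_0}/\epsilon$.

For small lags, write $\rho(s)-\rho(s-\tau)$ as an integral of $\rho'$ and exchange the order of integration. Since $x_\ell$ is $(1/\ell)$-Lipschitz,
$$|A_j-A(\tau)|\le\tau\int|\rho'|\le\frac{4\tau}{\ell\epsilon}.$$
We apply this with $\tau=2^{-j_0}\ell$. Since $2^{-j_0}/\epsilon\le J^{-2}$, telescoping over $|d|\le j_0$ yields
$$|A_j|\lesssim\sum_{d=0}^{j_0}2^{-d/4}\sqrt{\sigma_{j,d}\,\beta_{j,d}}+j_0\,\beta_{j,j_0}+J^{-2}.\tag{14}$$

**Step 5 (summing the scales).** Let $\Gamma=\sum_{j=j_0}^J\gamma_jG_\Psi(2^{-j})$. Since $G_\Psi(2^{-j})\ge\sum_{k\ge j}\beta_k$,
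$$\Gamma\gtrsim\sum_{j_0^3\le k\le2J}\frac{k^3}J\,\beta_k .\tag{15}$$
If $|k-j|\le j_0$, then $k\le2J$ and $\gamma_j\le\bar\gamma_k:=4\max\{k,j_0^3\}^2/J$. For large $J$,
$$\sum_{k\le2J}\bar\gamma_k^2\beta_k\lesssim\Gamma+1,\qquad j_0^2\sum_{k\le2J}\bar\gamma_k\beta_k\lesssim\frac\Gamma{j_0}+1 .$$
Indeed, (15) bounds the terms with $k\ge j_0^3$. By (11), the other terms total at most $(\ln J)^{O(1)}/J$.

By the Cauchy–Schwarz inequality and (11), for each $d\le j_0$,
$$\sum_j\gamma_j\sqrt{\sigma_{j,d}\,\beta_{j,d}}\le(2d+1)\Big(3\sum_{k\le2J}\bar\gamma_k^2\beta_k\Big)^{1/2}.$$
Also $J^2/4\le\sum_j\gamma_j\le J^2$. So (14) gives
$$\sum_j\gamma_j|A_j|\lesssim\sqrt{\Gamma+1}+\frac\Gamma{j_0}+1 .$$
For large $J$, the left side is therefore at most $\Gamma/2+O(1)$.

Now sum (12) with weights $\gamma_j$. Using $\sum_j\gamma_j2^{-j}\le1$ and $G_\Psi(2^{-j})\ge G_\Psi(2^{-J})$, we obtain
$$\int_0^1x\,\big(\mu[y]-\mu[x]\big)\le C-\frac\Gamma2\le C-\frac{J^2}8\int\Psi(x,qy).$$
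Finally, since $x\le1$,
$$\Psi(x,qy)\ge\Big(\sqrt x-\sqrt{\min\{qy,1\}}\Big)^2\ge\tfrac14\big(x-\min\{qy,1\}\big)^2 .$$
This proves the lemma. ∎
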